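\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{On the condensation of the pair energies in the ground state of Richardson's model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gaudin's 1968 hypothesis that the ground state pair energies of the reduced BCS model condense on an arc whose end points are fixed by the chemical potential and the gap. For equally spaced levels we obtain the limiting distribution at every coupling and filling, and show that no pair energy stays away from its support. For an arbitrary density of levels the arc is present whenever the gap is non-zero. Under an explicit regularity condition we also locate the remaining pair energies, on the real axis and on closed curves. The proof takes the limit in the eigenvalues of the conserved charges, and compares the representations of the ground state built on two opposite pseudo-vacuums. It also establishes Richardson's 1977 formula for the finite-size correction to the energy, with an error $O(1/N)$.
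\end{abstract}

\section{Introduction}

Richardson's exact solution of the reduced BCS Hamiltonian \cite{rich63} is a standard tool for the study of pairing in nuclei and in small metallic grains \cite{dps}. It describes a state of $M$ pairs on $N$ levels by $M$ complex rapidities, the pair energies, which obey a set of Bethe equations.

The link between these equations and BCS theory was found by Gaudin \cite{gaudin}. He assumed that, for large $N$, the pair energies of the ground state fill an arc in the complex plane, and deduced the shape of the arc and the gap equation. Richardson's expansion in $1/N$ \cite{rich77,yba} rests on the same picture. The assumption agrees very well with numerical solutions \cite{rsd}, but to our knowledge it has remained unproved; see the discussions in \cite{dps,pc}.

Rigorous results exist for neighbouring questions. Mean-field theory is known to give the leading thermodynamics of BCS models \cite{rw}, but this does not locate the rapidities. When all levels coincide, the rapidities are zeros of Laguerre polynomials and their distribution is known \cite{sv,km}. Related results hold for differential equations with a fixed number of singular points \cite{br,mfr}, and for real Bethe roots of the XXZ chain \cite{koz}. In the present problem the roots are complex, the singular points become dense, and at weak coupling the arc passes through them.

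A way around these difficulties is suggested by the work of Faribault and Schuricht on scalar products \cite{fs}. They describe an eigenstate by the eigenvalue-based variables $\Lambda(\e_j)$ of \cite{bt,fegs}, and use its two representations, built on the empty and on the full pseudo-vacuum, at the same time. We apply this idea to the large $N$ limit. The limit of the eigenvalues follows from a variational argument, with no assumption on the rapidities. Each representation then turns out to be free of rapidities near one side of the Fermi level, so that the two together control the whole band. The semiclassical use of the Riccati equation goes back to \cite{rich77,bt}, and the use of subharmonic limits follows \cite{br}.

Section \ref{aba} recalls the two representations, and Section \ref{eig} gives the limit of the eigenvalues. The limiting distribution of the pair energies is stated and proved in Section \ref{dist}. Section \ref{iso} excludes isolated pair energies. In Section \ref{app} we treat Gaudin's two examples and prove Richardson's formula.

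\section{Algebraic Bethe Ansatz}
\label{aba}

In terms of $N$ spins $\frac12$, the Hamiltonian is
\be
H=\sum_{j=1}^N\e_j\left(S^z_j+\tfrac12\right)-G\sum_{j,k=1}^NS_j^+S_k^-,\qquad G=\frac gN>0 .
\ee
The levels $\e_j$ are real and may coincide. In the sector with $M$ up spins, $0<M<N$, the Perron--Frobenius theorem gives a unique ground state. Its projector and its energy $\mathcal E$ are therefore real analytic in $(\e_1,\dots,\e_N,G)\in\mathbb R^N\times(0,\infty)$.

The transfer matrices
\be
T(z)=\Big(\frac1{2G}-\sum_j\frac{S^z_j}{z-\e_j}\Big)^2+\Big(\sum_j\frac{S^x_j}{z-\e_j}\Big)^2+\Big(\sum_j\frac{S^y_j}{z-\e_j}\Big)^2
\label{T}
\ee
commute with $H$ and with $\sum_jS_j^z$. We call $\tau(z)$ their eigenvalue in the ground state, and set
\[
W(z)=\prod_j(z-\e_j),\qquad F_\pm(z)=\pm\frac1{2G}+\frac{W'(z)}{2W(z)} .
\]
We use the following standard result \cite{rich63,skl,fs}. If $\lambda_1,\dots,\lambda_M$ solve Richardson's equations
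\be
\sum_{k\ne i}\frac1{\lambda_i-\lambda_k}=F_+(\lambda_i),
\label{bethe}
\ee
then $\prod_i\big(\sum_jS_j^+/(\lambda_i-\e_j)\big)|{\downarrow\dots\downarrow}\rangle$ has energy $\sum_i\lambda_i$, and $T(z)$ acts on it as
\be
(\Lambda-F_+)^2+(\Lambda-F_+)',\qquad \Lambda(z)=\sum_i\frac1{z-\lambda_i}.
\label{eigen}
\ee
For distinct levels this equals $F_+^2-F_+'-\sum_j\Lambda(\e_j)/(z-\e_j)$, so it carries the same information as the variables $\Lambda(\e_j)$. The construction on $|{\uparrow\dots\uparrow}\rangle$ uses $N-M$ rapidities $\tilde\lambda_i$, with $F_-$ in place of $F_+$ in (\ref{bethe}) and (\ref{eigen}).

\subsection{The two representations of the ground state}

For all values of the parameters there are real monic polynomials $Q$ and $\tilde Q$, of degrees $M$ and $N-M$, such that
\be
\psi=\frac{Q\,e^{-z/2G}}{\sqrt W},\qquad \tilde\psi=\frac{\tilde Q\,e^{z/2G}}{\sqrt W}
\qquad\text{both solve}\qquad \psi''=\tau\psi .
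\label{ode}
\ee
Their coefficients are analytic in the parameters. The pair energies are the roots $\lambda_i$ of $Q$, and $\mathcal E=\sum_i\lambda_i$.

To see this, take first $\e_1<\dots<\e_N$ and $G$ small. The implicit function theorem gives solutions $\lambda_i=\e_i-G+O(G^2)$ and $\tilde\lambda_i=\e_{M+i}+G+O(G^2)$. After normalization, both Bethe vectors tend to the ground state of $G=0$, so both are the ground state. Equation (\ref{ode}) is then a rewriting of (\ref{eigen}). Expanding (\ref{eigen}) at $z=\infty$ expresses the power sums of the rapidities, one after the other, as polynomials in $G^{\pm1}$, the levels and the Laurent coefficients of $\tau$. These expressions define $Q$ and $\tilde Q$ for all parameters, and the identities persist by analyticity. A root of $Q$ which is not a level is simple and still satisfies (\ref{bethe}).

The Wronskian of $\psi$ and $\tilde\psi$ is constant, and its value is read off at infinity:
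\be
\psi\tilde\psi'-\psi'\tilde\psi=\frac1G,\qquad\text{that is}\qquad
\tilde\Lambda-\Lambda+\frac1G=\frac{W}{G\,Q\tilde Q}.
\label{wr}
\ee
This known identity \cite{mtv} extends to all $z$ the correspondence $\tilde\Lambda(\e_j)=\Lambda(\e_j)-1/G$ of \cite{fs}.

Reversing all spins and the signs of $z$ and of the levels exchanges the two representations. Every statement about $Q$ thus has a mirror statement about $\tilde Q$.

\subsection{A bound on the rapidities}
\label{bound}

With $h=-2\psi'/(N\psi)$ and $t_N=4\tau/N^2$, equation (\ref{ode}) becomes
\be
h^2-\frac2Nh'=t_N .
\label{ric}
\ee
If $z$ is at distance $d$ from the levels, (\ref{T}) gives
\be
|g^2t_N(z)-1|\le 2g/d+3g^2/d^2,
\label{tb}
\ee
which is less than $\frac12$ for $d\ge6g$. Consider a horizontal half-line which extends to $+\infty$ and on which $d\ge6g$. The function $w=gh-1$ vanishes at infinity and obeys $w'=\frac N{2g}(2w+w^2+1-g^2t_N)$. Hence $\Re(\bar ww')>0$ whenever $|w|=\frac12$. Coming from the right, $|w|$ can never reach $\frac12$, so $Q$ has no root on the half-line.

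Next let $\lambda_i$ have the smallest real part, and suppose that it lies to the left of all levels. The left side of (\ref{bethe}) has non-positive real part, which forces $\Re\lambda_i\ge\min_j\e_j-g$. For bounded levels, the roots of $Q$ and $\tilde Q$ therefore stay in a disc independent of $N$.

\section{Limit of the eigenvalues}
\label{eig}

From now on $g$ is fixed and $N\to\infty$ along any sequence for which
\be
\frac MN\to n\in(0,1),\qquad \nu_N=\frac1N\sum_j\delta_{\e_j}\to\nu,\qquad \max_j\operatorname{dist}(\e_j,K)\to0 .
\label{hyp}
\ee
Here $\nu$ is any probability measure with compact support $K$, and measures converge weakly.

For real $\mu$ and $\Delta\ge0$, put $\zeta=\mu+i\Delta$ and
\[
E(z)=\sqrt{(z-\mu)^2+\Delta^2},\qquad \Re E>0,
\]
on the plane cut along the vertical rays $\Re z=\mu$, $|\Im z|\ge\Delta$. We write the BCS equations as conditions on $\mu$, $\Delta$ and a positive measure $\omega$:
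\be
E(\e)\,d\omega=d\nu,\qquad \int d\omega=\frac1g,\qquad \int(\e-\mu)\,d\omega=1-2n .
\label{gap}
\ee
This form includes the case $\Delta=0$, where $\omega$ may have an atom at $\mu$. In this section we show that a solution exists and that, locally uniformly outside $K$ (infinity included),
\be
t_N\to y^2,\qquad y(z)=E(z)C(z),\qquad C(z)=\int\frac{d\omega(\e)}{z-\e}.
\label{lim}
\ee

\subsection{BCS equations}

For $\Delta>0$ and $d\omega=d\nu/E$, the last equation in (\ref{gap}) has a unique solution $\mu(\Delta)$. Let $I(\Delta)=\int d\nu/E$ at this value of $\mu$. With $A=\int E^{-3}d\nu$ and $B=\int(\e-\mu)E^{-3}d\nu$ one finds $I'=-\Delta A-B^2/(\Delta A)<0$, and $I\to0$ at infinity.

If $I(0^+)>1/g$, there is thus exactly one solution with $\Delta>0$. It is a critical point of
\be
\mathcal F(\mu,\Delta)=\int E\,d\nu+(1-2n)\mu-\frac{\Delta^2}{2g},
\label{F}
\ee
with non-zero Hessian determinant $-\Delta^2(\Delta^2A^2+B^2)$. Otherwise, $\mu(\Delta)$ and the measures $d\nu/E$ are bounded as $\Delta\to0$. We take a limit point and add the missing mass at $\mu$. In either case we fix one solution.

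\subsection{Classical limit}

We follow the usual treatment of mean-field systems \cite{rw}. For a continuous function $\vec f$ with values in $\mathbb R^3$, the operator $\frac2N\sum_j\vec f(\e_j)\cdot\vec S_j$ has norm $\int|\vec f|\,d\nu+o(1)$. Commutators of such operators are $O(1/N)$. In the $C^*$-algebra of bounded sequences of operators modulo null sequences, they therefore generate a commutative unital subalgebra. By the norm bound, each of its characters has the form $\vec f\mapsto\int\vec f\cdot\vec m\,d\nu$ with $|\vec m(\e)|\le1$.

The limit of the ground state expectations along any free ultrafilter is thus an average over such fields $\vec m=(m_\perp,m_z)$. Since $M$ is sharp, almost all of them satisfy $\int m_z\,d\nu=2n-1$. The operator $H/N$ becomes
\[
e(\vec m)=\frac12\int\e(1+m_z)\,d\nu-\frac g4\Big|\int m_\perp d\nu\Big|^2 .
\]
The Cauchy--Schwarz inequality for $\omega$ gives $g|\int m_\perp d\nu|^2\le\int(1-m_z^2)E\,d\nu$. Completing the square under the constraint, we obtain
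\be
e(\vec m)\ge e_*+\frac14\int E\Big(m_z+\frac{\e-\mu}E\Big)^2d\nu
\ee
with a constant $e_*$. The value $e_*$ is attained exactly by the fields
\be
\vec m(\e)=(\Delta\cos\vartheta,\ \Delta\sin\vartheta,\ \mu-\e)/E(\e),\qquad\vartheta\ \text{constant}.
\label{min}
\ee

It remains to check that $\mathcal E\le Ne_*+o(N)$. The product state with spins along (\ref{min}) has energy $Ne_*+o(N)$. Its number of pairs has mean $M+o(N)$ and variance $O(N)$. Since $\|H\|=O(N)$, some sector $M'=M+o(N)$ has lowest energy $\mathcal E'\le Ne_*+o(N)$. In the ground state of that sector,
\[
\sum_j\langle S_j^-S_j^+\rangle=N-M',\qquad \sum_j\langle S_j^-HS_j^+\rangle=(N-M')\mathcal E'+O(N),
\]
because $\|[H,S_j^+]\|\le|\e_j|+g$. Adding a pair therefore raises the lowest energy by at most $O(1)$. The same holds for removing one, and $o(N)$ such steps lead from $M'$ to $M$.

The limiting average is consequently carried by the fields (\ref{min}). On each of them $4T(z)/N^2$ takes the value
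\[
\Big(\frac1g+\int\frac{\e-\mu}{z-\e}\,d\omega\Big)^2+\Delta^2C^2=\big((z-\mu)^2+\Delta^2\big)C^2 .
\]
This proves (\ref{lim}) pointwise, and (\ref{tb}) makes the convergence locally uniform.

\section{Distribution of the pair energies}
\label{dist}

The result is expressed through the potential $\Phi=\Re\int_\zeta^zy\,dz$. To define it on the whole cut plane, including $K$, we write
\be
\Phi(z)=U(z)-U(\zeta)+\Re\int_\zeta^zdz'\int\frac{z'+\e-2\mu}{E(z')+E(\e)}\,d\omega(\e),
\label{Phi}
\ee
where $U(z)=\int\log|z-\e|\,d\nu$. The value $U(\zeta)$ is finite even for $\Delta=0$, by (\ref{gap}). Thus $\Phi-U$ is harmonic, $\Phi$ is upper semicontinuous, and $\Phi(\bar z)=\Phi(z)$. On the two sides of a cut $\Phi$ takes opposite values, and $\Phi=|\Re z|/g+O(\log|z|)$ at infinity. Like any logarithmic potential of a measure on $\mathbb R$, it tends to $\Phi(x)\in[-\infty,\infty)$ when $z$ approaches a real point $x$ non-tangentially.

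Its geometry is controlled by the inequality $\Im C<0$ in the upper half-plane. Along the integral curves of $\dot z=i\overline{E(z)}$, which we call lines,
\be
\dot\Phi=-|E|^2\Im C>0 .
\label{mono}
\ee
In the quadrant $L=\{\Re z<\mu,\ \Im z>0\}$ the lines run upwards and to the left. In the right quadrant they run upwards and to the right. They conserve $\xi(z)=\Re\int_\mu^zE\,dz$ and go to infinity in the diagonal directions, where $\Phi\to+\infty$. For $\Delta>0$ the segment from $\mu$ to $\zeta$ is itself a line, so $\Phi<0$ on $[\mu,\zeta)$.

Followed backwards, a line in $L$ converges to a boundary point. If $\xi<0$, this is a real point $x<\mu$, and we call the line $\ell_x$. If $\xi=0$ it is $\zeta$, and if $\xi>0$ it is a point of the cut above $\zeta$.

On the real axis, set
\be
\phi(x)=\Phi(x)\ \ (x<\mu),\qquad\phi(\mu)=0,\qquad \phi^*(x)=\max_{x\le x'\le\mu}\phi(x') .
\ee
The set $\{\phi<\phi^*\}$ is open and bounded. We call its components $(a,b)$ basins, and denote its complement in $(-\infty,\mu)$ by $X$. As in Riesz's rising sun lemma, $\phi^*=\phi(b)$ on $(a,b)$ and $\phi(a)\ge\phi(b)$. For $\Delta>0$ there is a basin with $b=\mu$, the main basin.

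For $a<x<b$, the line $\ell_x$ contains exactly one point where $\Phi=\phi(b)$. These points and their conjugates form a curve $\Gamma_b$. By (\ref{mono}), $\Phi>\phi(b)$ on $\ell_a$ and on $\ell_b$, where $\ell_\mu$ means the line $\xi=0$ in $L$. Hence $\Gamma_b$ closes up through $a$ and $b$, except for the main basin. In that case it is an open arc from $\bar\zeta$ through $a$ to $\zeta$. This is Gaudin's arc.

We say that the data are regular if there are finitely many basins and each one, other than the main basin, satisfies
\be
b<\mu,\qquad b\notin K,\qquad \phi(x)<\phi(b)\ \text{ for } b<x\le\mu .
\label{reg}
\ee
Our first result is the following. \emph{For regular data, the pair energies of the ground state satisfy}
\be
\frac1N\sum_{i=1}^M\delta_{\lambda_i}\ \longrightarrow\ \sigma=\nu|_X+\sum_{\text{basins}}\frac{|y(z)|\,|dz|}{2\pi}\Big|_{\Gamma_b}.
\label{main}
\ee
\emph{For any $\nu$ with $\Delta>0$, regular or not, every limit point of the left side vanishes in $\Re z>\mu$, and equals $|y||dz|/2\pi$ on $\Gamma_\mu$ near each non-real interior point of that arc.}

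\subsection{Local form of the limit}
\label{local}

By Section \ref{bound}, we may pass to a subsequence along which the root measures of $Q$ and $\tilde Q$ converge. Call the first limit $\sigma$, and let $u$ and $\tilde u$ be the logarithmic potentials of the two limits. Then $\frac2N\log|\psi|$ and $\frac2N\log|\tilde\psi|$ converge in $L^1_{\rm loc}$ to
\[
s=2u-U-\Re z/g,\qquad\tilde s=2\tilde u-U+\Re z/g ,
\]
which are subharmonic outside $K$.

Near infinity there are no roots. There (\ref{ric}) and (\ref{lim}) show that $h$ tends to the square root of $y^2$ which equals $1/g$ at infinity. The function $\tilde h=-2\tilde\psi'/(N\tilde\psi)$ tends to the opposite root, and $s+\tilde s$ vanishes at infinity. We multiply $\psi$ and $\tilde\psi$ by reciprocal constants $e^{\mp\kappa N}$, which preserves (\ref{wr}), so that for large $|z|$
\be
s=-\tilde s=-\Phi\quad(\Re z>\mu),\qquad s=-\tilde s=\Phi\quad(\Re z<\mu).
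\label{far}
\ee

Now let $z_0\notin K$ with $y^2(z_0)\ne0$, and put $\Phi_0=\Re\int_{z_0}^zy\,dz$ for a local branch of $y$. We claim that near $z_0$
\be
s-s(z_0)\ \text{ is one of }\ \Phi_0,\quad-\Phi_0,\quad|\Phi_0| .
\label{three}
\ee
Moreover, in the first two cases a fixed neighbourhood of $z_0$ contains no root of $Q$ for large $N$. The functions $\frac2N\log|\psi|$ are then harmonic there, and converge locally uniformly with their derivatives.

Indeed, $t_N$ converges uniformly near $z_0$ to a function without zeros. The Liouville--Green theorem \cite[Ch.~6]{olver} then gives, on a fixed disc, two solutions of (\ref{ode}) of the form
\[
\chi_\pm=t_N^{-1/4}\exp\Big(\pm\frac N2\int_{z_0}^z\sqrt{t_N}\,dz\Big)\big(1+O(1/N)\big).
\]
Write $\psi=A_+\chi_++A_-\chi_-$. Every subsequence has a further one along which $\frac2N\log|A_\pm|\to\alpha_\pm$, and the larger limit is finite because $s$ is locally integrable. Then $s=\max(\alpha_++\Phi_0,\alpha_--\Phi_0)$ almost everywhere, and hence everywhere by subharmonicity. If $\alpha_+=\alpha_-$ we are in the third case. Otherwise one term dominates near $z_0$, and $\psi$ does not vanish there. This proves the claim.

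\subsection{Reduction to the real axis}

The only zero of $y^2$ in the upper half-plane is $\zeta$, when $\Delta>0$. So (\ref{three}) holds at every point of a line. Along the line, $s$ is therefore a convex function of $\Phi$ with slopes $\pm1$.

In the right quadrant the slope is $-1$ at the far end, by (\ref{far}). It is then $-1$ throughout. Together with the mirror statement, this gives, outside $K$,
\be
s=-\Phi\quad(\Re z>\mu),\qquad \tilde s=-\Phi\quad(\Re z<\mu).
\label{half}
\ee
In particular $u$ is harmonic in $\Re z>\mu$, so $\sigma$ has no mass there.

In $\Re z<\mu$ we put $v=(s+\Phi)/2$. This function differs from $u$ by a harmonic function, which defines it on $K$ as well, and
\be
\sigma=\frac1{2\pi}\nabla^2v\qquad(\Re z<\mu).
\label{riesz}
\ee
On each line in $L$, convexity and (\ref{far}) give $v=\max(\Phi,c)$ for a constant $c\ge-\infty$.

A line with $\xi>0$ starts on the cut, where $s$ is continuous by (\ref{three}) and $\Phi$ changes sign. By (\ref{half}), $s=\Phi$ at its starting point, and hence along the whole line. By continuity,
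\be
v=\Phi\quad\text{on } L\cap\{\xi\ge0\}.
\label{top}
\ee
On the remaining lines we have
\be
v=\max(\Phi,c(x))\ \text{ on }\ell_x,\qquad c(x)\ge\phi(x),
\label{c}
\ee
where $c(x)$ is the limit of $v$ at the foot of $\ell_x$. The problem is now to find this function of one real variable.

At a point of $L$ where $v>\Phi$, the slope of $s$ is $-1$ on both sides, so $v$ is locally constant by (\ref{three}). We deduce the following rule.

\medskip\noindent
(P)\quad If $\Phi<c$ on a connected open subset of $L$, and $v=c$ at one of its points, then $v=c$ on the whole subset.
\medskip

Suppose that $c=c(x)>\phi(x)$, and let $J$ be the component of $\{x'<\mu:\phi(x')<c\}$ which contains $x$. The set
\[
D=\{z\in\ell_{x'}:\ x'\in J,\ \Phi(z)<c\}
\]
is open. It is connected, since it consists of initial pieces of lines and, by upper semicontinuity, contains a thin collar over each compact part of $J$. Rule (P) gives $v=c$ on $D$, that is
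\be
c(x')=c(x)\quad\text{for all }x'\in J .
\label{prop}
\ee

\subsection{Determination of $c(x)$}
\label{fill}

We first show that $c\le\phi^*$. Take $x$, $c$, $J$ and $D$ as above. If the right end $b'$ of $J$ is smaller than $\mu$, then $c\le\phi(b')\le\phi^*(x)$. If it is $\mu$, we need $c\le0$. Suppose $c>0$, and choose a point $z\in L$ with $\xi=0$, so close to $\zeta$ that $\Phi(z)<c$. This point lies in the closure of $D$, so $v(z)=c$. That contradicts (\ref{top}). In particular $c=\phi$ on $X$.

Next consider the main basin. Near a point of the segment $(\mu,\zeta)$ we know that $s=-\Phi$ on the right side. Since $\Phi$ is strictly monotone along the segment, (\ref{three}) forces $s=-\Phi$ on both sides. Hence $v=0>\Phi$ at points of lines $\ell_x$ with $x$ close to $\mu$. By (\ref{prop}), $c=0=\phi^*$ on the main basin. No regularity has been used so far.

For a basin which satisfies (\ref{reg}) we need the second representation. The point $b$ is a local maximum of $\phi$, so $y(b)=0$. This zero is simple because $C'(b)<0$. By (\ref{prop}), either $c=\phi(b)$ on all of $(a,b)$, or $c<\phi(b)$ on all of it. Assume the latter.

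Choose $\eta>0$ such that $\phi$ increases on $[b-\eta,b]$. If $c(x)>\phi(x)$ at a point of $(b-\eta,b)$, then (\ref{prop}) gives $\phi(x)<c(b-\eta)<\phi(b)$. Such points stay away from $b$. The points just to the right of $b$ belong to $X$, by (\ref{reg}). Therefore $s=\Phi$ in a neighbourhood of $b$, while $\tilde s=-\Phi$ by (\ref{half}). On a small circle around $b$, Section \ref{local} and (\ref{wr}) now give
\be
\frac{W}{g\,Q\tilde Q}=\frac1N\Big(\frac{\tilde\psi'}{\tilde\psi}-\frac{\psi'}\psi\Big)\longrightarrow-y
\label{wind}
\ee
uniformly. The right side has winding number one. The left side has no zero inside the circle, since there is no level there, so its winding number is at most zero. This contradiction shows that $c=\phi(b)$ on the basin.

For regular data we have found $c=\phi^*$, and $\sigma$ can be read off from (\ref{riesz}) and (\ref{c}). Near a point of a basin $v$ is constant. Near an interior point of $X$ it equals $\Phi$, so $\sigma=\nu$ there. Off the real axis $v$ is harmonic except on the curves $\Gamma_b$, across which its normal derivative jumps by $|y|$. On the main arc this holds without regularity.

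The end points of the basins carry no atoms, because $v\ge\Phi>-\infty$ at those which lie to the left of $\mu$. On the line $\Re z=\mu$, we have seen that $s$ is harmonic near every point other than $\mu$, $\zeta$ and $\bar\zeta$. These three points carry no atoms either, since $u$ is bounded near them in $\Re z>\mu$. The limit is the same for every subsequence, and the proof of (\ref{main}) is complete.

\section{Isolated pair energies}
\label{iso}

Weak convergence still allows $o(N)$ rapidities away from the support of $\sigma$. We now exclude them. \emph{For any $\nu$ with $\Delta>0$, there is $\delta>0$ such that, for large $N$ and $|\Im z|\le\delta$,}
\be
Q(z)\ne0\ \text{ if }\Re z\ge\mu-\delta,\qquad \tilde Q(z)\ne0\ \text{ if }\Re z\le\mu+\delta .
\label{free}
\ee
\emph{If the data are also regular, then}
\be
\max_i\operatorname{dist}(\lambda_i,\operatorname{supp}\sigma)\to0 .
\label{haus}
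\ee

We use Hartogs' lemma \cite[Theorem 4.1.9]{horm}: if subharmonic functions $U_N$ converge to the subharmonic function $U$ in $L^1_{\rm loc}$, then $\limsup_N\sup_{\mathcal B}(U_N-f)\le\sup_{\mathcal B}(U-f)$ for compact $\mathcal B$ and continuous $f$. Here $U_N=\frac1N\log|W|$.

\subsection{From one representation to the other}
\label{transfer}

Let $x_0<\mu$ be a real point near which $v$ equals a constant $c>\Phi(x_0)$. We claim that if $\tilde Q$ has no roots in a fixed neighbourhood of $x_0$, then for large $N$ the same is true of $Q$ in a smaller one.

The ratio $r=\psi/\tilde\psi$ is holomorphic near $x_0$, and $r'=-1/(G\tilde\psi^2)$ by (\ref{wr}). Choose a small closed disc $\mathcal B$ around $x_0$ with $\sup_{\mathcal B}\Phi<c$. Since $\frac1N\log|\tilde Q|$ converges uniformly there, (\ref{half}) and Hartogs' lemma give
\[
\limsup_N\ \sup_{\mathcal B}\frac1N\log|r'|\le\sup_{\mathcal B}\Phi<c .
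\]
At a non-real point $z_1\in\mathcal B$, Section \ref{local} gives $\frac1N\log|r(z_1)|\to(s-\tilde s)/2=c$. Hence $r=r(z_1)(1+o(1))$ on $\mathcal B$, and $Q$ does not vanish there.

\subsection{Deformation to a single level}

Replace the levels by $\theta\e_j$ with $0\le\theta\le1$. For $\theta>0$ this amounts, after rescaling, to increasing the coupling to $g/\theta$, so the gap stays positive. At $\theta=0$ one has $\mu=(2n-1)g$ and $\Delta=2g\sqrt{n(1-n)}$. By uniqueness and the non-vanishing of the Hessian of (\ref{F}), the solution $(\mu_\theta,\Delta_\theta)$ is continuous on $[0,1]$.

The potential $\Phi_\theta(z)$ is jointly upper semicontinuous and is negative at $z=\mu_\theta$. We can therefore choose one $\delta<\frac12\min\Delta_\theta$ such that $\Phi_\theta<0$ on the square
\[
|\Re z-\mu_\theta|\le2\delta,\qquad|\Im z|\le2\delta
\]
for every $\theta$. By Section \ref{fill}, rule (P) and (\ref{half}), every limit satisfies $s=\tilde s=-\Phi_\theta$ inside this square, away from $\theta K$.

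We first check (\ref{free}) at $\theta=0$. There $C=1/(gz)$, so Section \ref{local} excludes an accumulation of roots anywhere in the two half-strips, except possibly at $z=0$. The ground state has total spin $N/2$, and (\ref{ode}) reads
\[
zQ''-(N+z/G)Q'+(M/G)Q=0 .
\]
The exponents at the origin are $0$ and $N+1$, so $Q(0)\ne0$. For a root $\lambda_i$ of smallest modulus, (\ref{bethe}) gives
\[
N+\frac{\Re\lambda_i}G=\sum_{k\ne i}\Re\frac{2\lambda_i}{\lambda_i-\lambda_k}\le M-1 .
\]
Thus $|\lambda_i|\ge g(1-M/N)$. With the mirror bound, (\ref{free}) holds at $\theta=0$ for large $N$.

Suppose that it fails at $\theta=1$ for infinitely many $N$. The roots are continuous in $\theta$, so there is a first value $\theta_N>0$ at which it fails. At that value, $Q$ and $\tilde Q$ have no roots in the interiors of their respective half-strips. One of them, say $Q$, has a root $z_N$ on the boundary of its half-strip.

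Along a subsequence, $\theta_N\to\theta$, $z_N\to z_0$ and the root measures converge. The levels $\theta_N\e_j$ satisfy (\ref{hyp}) with the rescaled measure, so all previous results apply to them. If $z_0$ is not real, then $s=-\Phi_\theta$ near $z_0$, and Section \ref{local} excludes the roots $z_N$. If it is real, then $z_0=\mu_\theta-\delta$. This point is interior to the half-strip of $\tilde Q$, and $v=0>\Phi_\theta$ near it. Section \ref{transfer} then excludes the roots $z_N$. This proves (\ref{free}).

For (\ref{haus}), it suffices to show that roots cannot accumulate at a point $z_0\notin\operatorname{supp}\sigma$. Non-real points are covered by Section \ref{local}, and real points $z_0\ge\mu$ by (\ref{free}). Points of a basin are covered by (\ref{free}) and Section \ref{transfer}. Any remaining point is interior to $X$ and lies outside $K$. There $y\ne0$, since a zero would be a strict local maximum of $\phi$, with a basin on its left. Section \ref{local} applies once more.

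\section{Applications}
\label{app}

\subsection{Gaudin's two examples}

For equally spaced levels, $d\nu=d\e/2$ on $[-1,1]$, and (\ref{gap}) gives
\be
\mu=(2n-1)\coth(1/g),\qquad\Delta=\frac{2\sqrt{n(1-n)}}{\sinh(1/g)} .
\ee
Put $z=\mu+\Delta\tan\beta$, and let $\beta_\pm\in(-\frac\pi2,\frac\pi2)$ correspond to $z=\pm1$. Then
\[
y=\frac12\int_{\beta_-}^{\beta_+}\frac{d\beta'}{\sin(\beta-\beta')}=\frac{l_--l_+}2,\qquad l_\pm=\log\tan\frac{\beta-\beta_\pm}2,
\]
with $0<\Im l_\pm<\pi$ in the upper half-plane. An integration by parts yields
\be
\Phi(z)=\frac12\Re\big[(z+1)l_--(z-1)l_+\big]+(1-2n)\log\Big|\frac{z-\mu+E(z)}\Delta\Big| .
\ee

On the real axis, $\Re y$ has the sign of $2\beta-\beta_+-\beta_-$. So $\Phi$ first decreases and then increases. Since $\Phi(\mu)<0$, the only basin is the main one, $(a,\mu)$, where $a$ is the smaller real zero of $\Phi$.

The data are therefore regular for every $g>0$ and every filling. All pair energies approach the union of the arc $\Gamma_\mu$ and, if $a>-1$, the interval $[-1,a]$, on which their density is that of the levels. At half filling $\Phi(-1)=-\log\Delta$. The interval is then present exactly when $g<1/\operatorname{arcsinh}1=1.1345\ldots$. This is the picture obtained in \cite{gaudin,rsd}. Since only (\ref{hyp}) was used, it also holds almost surely for independent, uniformly distributed levels.

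The second example has two levels $\pm1$, each of degeneracy $N/2$, and $M=N/2$. We take $\mu=0$. For $g>1$ one has $\Delta=\sqrt{g^2-1}$ and $y=zE(z)/(g(z^2-1))$. The main basin is again the only one, and the pair energies approach an open arc.

For $g<1$ one has $\Delta=0$, and $y=1/(1-z^2)-1/g$ in $\Re z<0$. There is one basin, with $b=-\sqrt{1-g}$, and it satisfies (\ref{reg}). The limiting measure lies on the closed curve through $b$ which surrounds the lower level and on which
\be
\Big|\frac{1+z}{1-z}\Big|\,e^{-2\Re z/g}\ \text{ is constant.}
\ee
The same conclusion holds at $g=1$, where $b=\mu=0$. Indeed $\tilde Q(z)=\pm Q(-z)$ in this model. If $c<0$ on the basin, the argument of Section \ref{fill} and its mirror image show that (\ref{far}) holds near the origin. The left side of (\ref{wind}) then tends to $z^2/(z^2-1)$ on a small circle, which gives the same contradiction.

\subsection{Finite-size correction to the energy}

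Let $\nu$ be any measure with $\Delta>0$. Let $(\mu^\circ,\Delta^\circ)$ solve the BCS equations for $\nu_N$ and $M/N$, and let $E^\circ$ and $C^\circ$ be the corresponding functions. Call $x_1,\dots,x_{N-1}$ the zeros of the polynomial $WC^\circ$. We prove Richardson's formula \cite{rich77,yba}:
\be
\begin{split}
\mathcal E={}&\frac12\sum_{j=1}^N\big(\e_j-\mu^\circ-E^\circ(\e_j)\big)+\mu^\circ M+\frac{(\Delta^\circ)^2}{4G}\\
&+\frac G2(N-2M)+\frac12\sum_{k=1}^{N-1}E^\circ(x_k)-\frac12\sum_{j=1}^NE^\circ(\e_j)+O(1/N).
\end{split}
\label{energy}
\ee

Let $\gamma$ be the boundary of a rectangle of half-height $\delta/2$ around $K\cup\{\mu\}$. By (\ref{free}), $h-W'/(NW)$ is holomorphic in the part of the rectangle to the right of $\mu$, and $\tilde h-W'/(NW)$ in the part to the left. On the vertical segment between them, $h-\tilde h=2W/(gQ\tilde Q)$. This is exponentially small by Hartogs' lemma, because $U-u-\tilde u=\Phi<0$ there.

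By (\ref{lim}), $t_N$ has exactly two zeros $\mu_N\pm i\Delta_N$ outside $\gamma$, and they tend to $\zeta$ and $\bar\zeta$. We can thus write $t_N=y_N^2$ with $y_N=E_NC_N$. Here $E_N$ is built from $(\mu_N,\Delta_N)$, and $C_N\to C$ is holomorphic near $\gamma$ and outside it.

Near their respective parts of $\gamma$, both $h$ and $\tilde h$ tend to $y$. Two iterations of (\ref{ric}), with Cauchy's estimates, show that each equals $y_N+y_N'/(Ny_N)+O(N^{-2})$. We apply Cauchy's theorem to the two parts of the rectangle and add the results. For $f$ holomorphic and uniformly bounded on a fixed neighbourhood of the rectangle, this gives
\be
\langle f\rangle:=\oint_\gamma f\,y_N\frac{dz}{2\pi i}=\int f\,d\nu_N-\frac1N\oint_\gamma f\,\frac{C_N'}{C_N}\frac{dz}{2\pi i}+O(N^{-2}).
\label{func}
\ee
Outside $\gamma$, Cauchy's formula reads
\be
C_N(z)=\Big\langle\frac1{E_N(\cdot)\,(z-\cdot)}\Big\rangle .
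\label{CN}
\ee

On the other hand, (\ref{ric}) and $\mathcal E=\sum_i\lambda_i$ give the exact expansion
\[
\sqrt{t_N}=\frac1g+\frac{N-2M}{Nz}+\frac{\sum_j\e_j-2\mathcal E+G(N-2M)}{Nz^2}+\dots
\]
at infinity. We compare it with $E_NC_N$ as $z\to+\infty$, using (\ref{CN}). Let $\mathcal F_N$ be the function (\ref{F}) with $\langle E\rangle$ in place of $\int E\,d\nu$ and $M/N$ in place of $n$. The first two coefficients say that $(\mu_N,\Delta_N)$ is a critical point of $\mathcal F_N$. The third says that
\be
\sum_j\e_j-2\mathcal E+G(N-2M)=N\mathcal F_N(\mu_N,\Delta_N).
\label{crit}
\ee

By (\ref{func}) and the non-vanishing of the Hessian, $(\mu_N,\Delta_N)=(\mu^\circ,\Delta^\circ)+O(1/N)$. Replacing the critical point by $(\mu^\circ,\Delta^\circ)$ therefore changes $\mathcal F_N$ by $O(N^{-2})$. Equations (\ref{func}) and (\ref{CN}) also give $C_N=C^\circ+O(1/N)$ near a slightly larger contour. We move the last integral in (\ref{func}) to that contour, replace $C_N$ by $C^\circ$ and take residues:
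\[
N\langle E^\circ\rangle=\sum_jE^\circ(\e_j)-\Big(\sum_kE^\circ(x_k)-\sum_jE^\circ(\e_j)\Big)+O(1/N).
\]
Inserting this in (\ref{crit}) proves (\ref{energy}).

\section{Conclusions}

We have derived Gaudin's arc from the Hamiltonian, for any density of levels with a non-zero gap. For regular data, which include equally spaced levels at all couplings and fillings, we obtained the complete distribution of the pair energies. The eigenvalues of the conserved charges determine the arc itself. The second pseudo-vacuum fixes the closed curves, excludes isolated rapidities when $\Delta>0$, and justifies Richardson's correction to the energy even when the arc crosses the band.

One case is not settled here. If a basin other than the main one violates (\ref{reg}), our argument gives in general only $\phi\le c\le\phi^*$ on it, and we do not know whether the distribution above that basin is determined by $\nu$ alone. Neither the main arc nor (\ref{free}) and (\ref{energy}) depend on this question.

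\begin{thebibliography}{99}
\bibitem{rich63} R.~W. Richardson, Phys. Lett. {\bf 3} (1963) 277.
\bibitem{dps} J. Dukelsky, S. Pittel and G. Sierra, Rev. Mod. Phys. {\bf 76} (2004) 643, arXiv:nucl-th/0405011.
\bibitem{gaudin} M. Gaudin, \'Etats propres et valeurs propres de l'hamiltonien d'appariement (1968), reprinted in {\it Mod\`eles exactement r\'esolus}, Les \'Editions de Physique, 1995.
\bibitem{rich77} R.~W. Richardson, J. Math. Phys. {\bf 18} (1977) 1802.
\bibitem{yba} E.~A. Yuzbashyan, A.~A. Baytin and B.~L. Altshuler, Phys. Rev. B {\bf 71} (2005) 094505.
\bibitem{rsd} J.~M. Rom\'an, G. Sierra and J. Dukelsky, Nucl. Phys. B {\bf 634} (2002) 483, arXiv:cond-mat/0202070.
\bibitem{pc} W.~V. Pogosov and M. Combescot, From one to $N$ Cooper pairs, step by step, arXiv:1103.1147.
\bibitem{rw} G.~A. Raggio and R.~F. Werner, Europhys. Lett. {\bf 9} (1989) 633.
\bibitem{sv} E.~B. Saff and R.~S. Varga, Numer. Math. {\bf 30} (1978) 241.
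\bibitem{km} A.~B.~J. Kuijlaars and K.~T.-R. McLaughlin, Comput. Methods Funct. Theory {\bf 1} (2001) 205.
\bibitem{br} T. Bergkvist and H. Rullg{\aa}rd, Math. Res. Lett. {\bf 9} (2002) 153.
\bibitem{mfr} A. Mart\'{\i}nez-Finkelshtein and E.~A. Rakhmanov, Commun. Math. Phys. {\bf 302} (2011) 53.
\bibitem{koz} K.~K. Kozlowski, Commun. Math. Phys. {\bf 357} (2018) 1009.
\bibitem{fs} A. Faribault and D. Schuricht, On the determinant representations of Gaudin models' scalar products and form factors, J. Phys. A {\bf 45} (2012) 485202.
\bibitem{bt} O. Babelon and D. Talalaev, J. Stat. Mech. (2007) P06013.
\bibitem{fegs} A. Faribault, O. El Araby, C. Str\"ater and V. Gritsev, Phys. Rev. B {\bf 83} (2011) 235124, arXiv:1103.0472.
\bibitem{skl} E.~K. Sklyanin, J. Sov. Math. {\bf 47} (1989) 2473.
\bibitem{mtv} E. Mukhin, V. Tarasov and A. Varchenko, J. Phys. A {\bf 41} (2008) 194017.
\bibitem{olver} F.~W.~J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.
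\bibitem{horm} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\end{thebibliography}

\end{document}
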